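\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Time-dependent $CP$ violation in $B(B_s)\to DP$ decays free of
first-order flavor-symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $CP$ violation parameters of $B_s^0\to D_s^\mp K^\pm$,
$B_s^0\to D^\mp\pi^\pm$ and $B^0\to D^\mp\pi^\pm$ depend on ratios of
$b\to u$ and $b\to c$ amplitudes. The last mode determines the angle $\gamma$
only if its ratio $r_{D\pi}$ is supplied from outside, and the estimate in use
carries a theoretical error of $20\%$. We derive two relations among
observables that fix $r_{D\pi}$ without factorization and with $W$ exchange
fully included. The first connects the three modes and has no correction of
first order in $m_s-m_d$. We give its remainder explicitly and estimate the
effect on $r_{D\pi}$ at $3\%$. The second is exact in the isospin limit. We
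prove that, together with a known $B\to DK$ relation, they are the only
nontrivial relations among $B\to DP$ observables ($P=\pi,K$) that survive
first-order $SU(3)$ breaking. Both require measurements that have not yet been
made. The part that can be evaluated today gives
$|1+E/T|=0.958\pm0.011_{\rm exp}\pm0.011_{\rm th}$ for the $U$-spin averaged
exchange and tree amplitudes, with no input from form factors or decay
constants.
\end{abstract}

\maketitle

\section{Introduction}

The Cabibbo-Kobayashi-Maskawa (CKM) angle $\gamma$ can be measured in
tree-level decays, and so serves as a reference for other tests of $CP$
violation. It is now known to about $3^\circ$ \cite{gammanow}, mainly from the
time-integrated methods for $B^\pm\to DK^\pm$ \cite{GLW,GGSZ}. Decays of
neutral $B$ mesons to non-$CP$ eigenstates give an independent determination,
through the interference of mixing and decay \cite{ADK,Dunietz,Fleischer}.

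Yu, Zou and L\"u \cite{YZL} calculated the branching ratios and $CP$ violation
parameters of three such modes, $B_s^0\to D_s^\mp K^\pm$,
$B_s^0\to D^\mp\pi^\pm$ and $B^0\to D^\mp\pi^\pm$, in the perturbative QCD
(PQCD) approach with model wave functions. The accuracy of any such calculation
is hard to control. The factorization theorem \cite{BBNS} covers neither the
emission of a $D$ meson nor $W$ exchange. Where it does apply, the measured
amplitudes lie about $20\%$ below the predictions \cite{Bordone}.

For $B_s^0\to D_s^\mp K^\pm$ the hadronic parameters can be fitted together with
$\gamma$, as LHCb has done \cite{LHCbDsK}. For $B^0\to D^\mp\pi^\pm$ the
amplitude ratio $r_{D\pi}$ is too small to be fitted. It is estimated from
\cite{LHCbDpi,LHCbDspi}
\begin{equation}
r_{D\pi}\approx\tan\theta_C\,\frac{f_D}{f_{D_s}}
\sqrt{\frac{Br(B^0\to D_s^+\pi^-)}{Br(B^0\to D^-\pi^+)}}
=0.0163\pm0.0007\pm0.0007\pm0.0033 ,
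\label{eq:standard}
\end{equation}
where the last error is a $20\%$ allowance for nonfactorizable $SU(3)$ breaking.
This formula omits $W$ exchange, so it fails even in the $SU(3)$ limit. The same
is true of the estimates from $B_s^0\to D^+K^-$ or $B^+\to D^+\pi^0$ alone, which
were suggested by Dunietz \cite{Dunietz}. The $U$-spin relation between
$B^0\to D^\mp\pi^\pm$ and $B_s^0\to D_s^\mp K^\pm$ \cite{Fleischer} includes $W$
exchange, but it is broken at first order in $m_s-m_d$.

In this paper we remove both errors at once. The ingredients at the amplitude
level are known. Gronau, Hern\'andez, London and Rosner \cite{GHLR} gave the
isospin relations for these decays, and a linear relation among six amplitudes
that survives first-order breaking. Gavrilova, Grossman, Papiri and Schacht
\cite{GGPS} showed in general that relations symmetric under $d\leftrightarrow s$
have no first-order correction, and Gronau \cite{GronauD} used products of
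amplitudes to this end in charm decays.

Amplitude relations, however, contain phases between different final states,
which cannot be measured. Our step is to fix these phases with the triangle of
the $b\to c$ amplitudes, and to carry them over to the $b\to u$ amplitudes with
the $CP$ asymmetries. This gives Eqs.~(\ref{eq:main}) and (\ref{eq:iso}), which
contain observables only. To our knowledge these two relations are new, as are
the remainder formula (\ref{eq:eta}) and the proof that no further relation
exists.

Section~\ref{sec:cp} defines the observables and shows how $r_{D\pi}$ enters the
extraction of $\gamma$. The relations and their completeness are derived in
Sec.~\ref{sec:calc}. Section~\ref{sec:num} contains the results from present
data and the error estimates, and Sec.~\ref{sec:sum} summarizes.

\section{Time-dependent $CP$ violation}\label{sec:cp}

The decays are governed by
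\begin{equation}
H_{eff}=\sum_{q=d,s}\left[V_{cb}^*V_{uq}\,O^c_q+V_{ub}^*V_{cq}\,O^u_q\right]
+{\rm h.c.},\qquad
O^c_q\sim(\bar bc)(\bar uq),\quad O^u_q\sim(\bar bu)(\bar cq).
\end{equation}
The operators include $G_F$, the Wilson coefficients and both color structures.
Only their flavor content will matter. For each channel $k$ of
Table~\ref{tab:amp} we denote the matrix elements of $O_q^c$ and $O_q^u$ by $c_k$
and $u_k$. Where both exist we define
\begin{equation}
z_k=r_ke^{i\delta_k}
=\left|\frac{V_{ub}V_{cq}}{V_{cb}V_{uq}}\right|\frac{u_k}{c_k}.
\end{equation}
Thus $r_1=r_{D\pi}$ and $r_2=r_{D_sK}$, and the modes of Ref.~\cite{YZL} are
$k=1,2,4$. Meson phases are fixed by the fields $\bar q_ji\gamma_5q_i$, so that
$CP|M\rangle=-|\bar M\rangle$. We neglect $CP$ violation in mixing and CKM phases
of order $\sin^4\theta_C$. The mass eigenstates are then proportional to
$|B_q\rangle\mp e^{-i\phi_q}|\bar B_q\rangle$, with the upper sign for the light
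state, $\phi_d=2\beta$ and $\phi_s\approx-2^\circ$.

\begin{table}[t]
\centering
\caption{The $B\to DP$ amplitudes for $P=\pi,K$. Rows 10 and 11 are multiplied
by $\sqrt2$, with $\pi^0=(d\bar d-u\bar u)/\sqrt2$. We omit
$B_s^0\to\bar D^0\pi^0,D^0\pi^0$ and $B^+\to D_s^+\pi^0$, which isospin makes
proportional to rows 4 and 7.}
\label{tab:amp}
\begin{tabular}{cc@{\quad}l@{\quad}l@{\qquad}l@{\quad}l}
\hline\hline
$k$&$q$&$b\to c$ decay&$c_k$&$b\to u$ decay&$u_k$\\
\hline
1&$d$&$B^0\to D^-\pi^+$&$T_{dd}+E_{dd}$&$B^0\to D^+\pi^-$&$T'_{dd}+E'_{dd}$\\
2&$s$&$B_s^0\to D_s^-K^+$&$T_{ss}+E_{ss}$&$B_s^0\to D_s^+K^-$&$T'_{ss}+E'_{ss}$\\
3&$d$&$B^0\to D_s^-K^+$&$E_{ds}$&$B^0\to D_s^+K^-$&$E'_{ds}$\\
4&$s$&$B_s^0\to D^-\pi^+$&$E_{sd}$&$B_s^0\to D^+\pi^-$&$E'_{sd}$\\
5&$s$&$B^0\to D^-K^+$&$T_{sd}$&&\\
6&$d$&$B_s^0\to D_s^-\pi^+$&$T_{ds}$&&\\
7&$s$&&&$B^0\to D_s^+\pi^-$&$T'_{sd}$\\
8&$d$&&&$B_s^0\to D^+K^-$&$T'_{ds}$\\
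\hline
9&$d$&$B^+\to\bar D^0\pi^+$&$T_{dd}+C_{dd}$&$B^+\to D^0\pi^+$&$C'_{dd}+A'_{dd}$\\
10&$d$&$B^0\to\bar D^0\pi^0$&$C_{dd}-E_{dd}$&$B^0\to D^0\pi^0$&$C'_{dd}-E'_{dd}$\\
11&$d$&&&$B^+\to D^+\pi^0$&$A'_{dd}-T'_{dd}$\\
\hline
12&$s$&$B^+\to\bar D^0K^+$&$T_{sd}+C_{sd}$&$B^+\to D^0K^+$&$C'_{sd}+A'_{sd}$\\
13&$s$&$B^0\to\bar D^0K^0$&$C_{sd}$&$B^0\to D^0K^0$&$C'_{sd}$\\
14&$s$&&&$B^+\to D^+K^0$&$A'_{sd}$\\
15&$d$&$B_s^0\to\bar D^0\bar K^0$&$C_{ds}$&$B_s^0\to D^0\bar K^0$&$C'_{ds}$\\
16&$d$&&&$B^+\to D_s^+\bar K^0$&$A'_{ds}$\\
\hline\hline
\end{tabular}
\end{table}

For $k=1,\dots,4$ let $f$ be the final state of the $b\to c$ decay. The rates of
an initial $B_q$ (upper signs) or $\bar B_q$ (lower signs) are proportional to
\begin{equation}
e^{-\Gamma_qt}\Big[\cosh\frac{\Delta\Gamma_qt}{2}
+A_f^{\Delta\Gamma}\sinh\frac{\Delta\Gamma_qt}{2}
\pm C_f\cos\Delta m_qt\mp S_f\sin\Delta m_qt\Big],
\end{equation}
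where
\begin{equation}
C_f=\frac{1-|\lambda_f|^2}{1+|\lambda_f|^2},\qquad
S_f=\frac{2\,{\rm Im}\lambda_f}{1+|\lambda_f|^2},\qquad
A_f^{\Delta\Gamma}=-\frac{2\,{\rm Re}\lambda_f}{1+|\lambda_f|^2},
\end{equation}
and $\lambda_f=-e^{-i\phi_q}A(\bar B_q\to f)/A(B_q\to f)$. The same definitions
apply to $\bar f$. The $CP$ invariance of QCD gives
$A(\bar B_q\to f)=-V_{ub}V_{cq}^*u_k$ and
$A(\bar B_q\to\bar f)=-V_{cb}V_{uq}^*c_k$. Hence
\begin{equation}
\lambda_f=\sigma_q\,z_k\,e^{-i(\gamma+\phi_q)},\qquad
\lambda_{\bar f}=\sigma_q\,z_k^{-1}e^{-i(\gamma+\phi_q)},
\end{equation}
where $\sigma_s=1$, and $\sigma_d=-1$ comes from the sign of $V_{cd}$.

In the channels with a neutral $D$ meson, the ratio of the $D^0$ and $\bar D^0$
amplitudes is $\sigma_qz_ke^{i\gamma}$. It is measured in final states common to
$D^0$ and $\bar D^0$ \cite{GLW,GGSZ}, with flavor tagging if the $B$ meson is
neutral. The experimental convention $CP|D^0\rangle=+|\bar D^0\rangle$ adds a
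minus sign, so $z_9$ is the usual $r_B^{D\pi}\exp(i\delta_B^{D\pi})$. The
observables are therefore the $z_k$ and the rates. Below, $\Gamma(B\to f)$ means
the rate at $t=0$ divided by the phase space factor $|{\bf p}|/(8\pi m_B^2)$.

In $B^0\to D^\mp\pi^\pm$ the width difference is negligible and
$1-C_f\approx5\times10^{-4}$. Only $S_\pm=(S_f\pm S_{\bar f})/2$ are accessible,
and they give
\begin{equation}
\frac{2z_1}{1+r_1^2}=\frac{S_+}{\sin(2\beta+\gamma)}
-i\,\frac{S_-}{\cos(2\beta+\gamma)} .
\label{eq:z1}
\end{equation}
A change of $\gamma$ can be absorbed in $z_1$. One further real equation for
$z_1$ is needed to determine $\gamma$, and its accuracy limits the method.

\section{Calculation in the flavor-symmetry approach}\label{sec:calc}

The symbols $T$, $C$, $E$ and $A$ in Table~\ref{tab:amp} stand for the
color-allowed, color-suppressed, exchange and annihilation topologies
\cite{GHLR}, with a prime for $b\to u$. Each is the sum of all Wick contractions
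with a given flow of valence quarks, including all gluons, sea quarks and
rescattering \cite{BS}. The first index is the flavor $q$ in the operator. The
second is the flavor of the spectator (for $T$, $C$) or of the created pair (for
$E$, $A$). In rows 9--16 we take the isospin limit and let $d$ stand for either
nonstrange flavor. We assume only that the amplitudes are smooth functions of
the light quark masses, and count orders in
$\epsilon\sim(m_s-m_d)/\Lambda_{QCD}$.

\medskip\noindent{\it The $U$-spin relation.}
Define the geometric means
\begin{align}
\hat X&=\sqrt{c_1c_2},&\hat E&=\sqrt{c_3c_4},&\hat T&=\sqrt{c_5c_6},\nonumber\\
\hat X'&=\sqrt{u_1u_2},&\hat E'&=\sqrt{u_3u_4},&\hat T'&=\sqrt{u_7u_8}.
\label{eq:hats}
\end{align}
The exchange $d\leftrightarrow s$ swaps the two factors under each root. At fixed
$m_s+m_d$ we thus have $c_2(\epsilon)=c_1(-\epsilon)$, and likewise for the other
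pairs. We choose the root that equals the common value at $\epsilon=0$. All six
means are then even in $\epsilon$. At $\epsilon=0$ the indices in
Table~\ref{tab:amp} can be dropped, and $c_1=c_5+c_3$, $u_1=u_7+u_3$. It follows
that
\begin{equation}
\hat T+\hat E=(1-\eta)\hat X,\qquad
\hat T'+\hat E'=(1-\eta')\hat X',\qquad
\eta,\eta'=O(\epsilon^2).
\label{eq:triangles}
\end{equation}

The shape of the first triangle is given by $\xi=\hat E/\hat X$. Each pair in
Eq.~(\ref{eq:hats}) has one member with $q=d$ and one with $q=s$, so the CKM
factors cancel in
\begin{align}
|\xi|^4&=\frac{\Gamma(B^0\to D_s^-K^+)\,\Gamma(B_s^0\to D^-\pi^+)}
{\Gamma(B^0\to D^-\pi^+)\,\Gamma(B_s^0\to D_s^-K^+)}\equiv R_E,
\label{eq:RE}\\
|1-\xi-\eta|^4&=\frac{\Gamma(B^0\to D^-K^+)\,\Gamma(B_s^0\to D_s^-\pi^+)}
{\Gamma(B^0\to D^-\pi^+)\,\Gamma(B_s^0\to D_s^-K^+)}\equiv R_T .
\label{eq:RT}
\end{align}
If the triangle is not flat, ${\rm Im}\,\xi\neq0$, these rates determine $\xi$
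up to complex conjugation and $O(\epsilon^2)$:
\begin{equation}
{\rm Re}\,\xi=\frac{1+\sqrt{R_E}-\sqrt{R_T}}{2},\qquad
{\rm Im}\,\xi=\pm\sqrt{\sqrt{R_E}-({\rm Re}\,\xi)^2}.
\label{eq:xi}
\end{equation}

The shape of the second triangle follows from the $CP$ asymmetries. With
$v^2=|V_{ub}^2V_{cd}V_{cs}/(V_{cb}^2V_{ud}V_{us})|$ we have
$\sqrt{z_1z_2}=v\hat X'/\hat X$ and $\sqrt{z_3z_4}=v\hat E'/\hat E$. Therefore,
exactly,
\begin{equation}
\frac{\hat E'}{\hat X'}=\kappa\,\xi,\qquad
\kappa\equiv\frac{\sqrt{z_3z_4}}{\sqrt{z_1z_2}} .
\end{equation}
The modulus of $\hat T'=(1-\kappa\xi-\eta')\hat X'$ now gives
\begin{equation}
(r_1r_2)^2\,|1-\kappa\xi-\eta'|^4
=\frac{\Gamma(B^0\to D_s^+\pi^-)\,\Gamma(B_s^0\to D^+K^-)}
{\Gamma(B^0\to D^-\pi^+)\,\Gamma(B_s^0\to D_s^-K^+)}\equiv R_U .
\label{eq:RU}
\end{equation}
Dividing by Eq.~(\ref{eq:RT}), we obtain the first result,
\begin{equation}
r_{D\pi}\,r_{D_sK}=
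\sqrt{\frac{\Gamma(B^0\to D_s^+\pi^-)}{\Gamma(B_s^0\to D_s^-\pi^+)}\,
\frac{\Gamma(B_s^0\to D^+K^-)}{\Gamma(B^0\to D^-K^+)}}\;
\left|\frac{1-\xi}{1-\kappa\xi}\right|^2\left[1+O(\epsilon^2)\right].
\label{eq:main}
\end{equation}

Since $\kappa$ contains $z_1$, it is useful to solve for $r_1$. Put
$g=\xi\sqrt{z_3z_4}\,e^{-i(\delta_1+\delta_2)/2}$. Without $\eta'$,
Eq.~(\ref{eq:RU}) reads $|\sqrt{r_1r_2}-g|^4=R_U$. For $|\hat E'|<|\hat T'|$, that
is $|g|^4<R_U$, its only positive solution is
\begin{equation}
\sqrt{r_{D\pi}\,r_{D_sK}}={\rm Re}\,g+\sqrt{\sqrt{R_U}-({\rm Im}\,g)^2}.
\end{equation}
This is the equation that must accompany Eq.~(\ref{eq:z1}).

Each pair in Eq.~(\ref{eq:hats}) contains each of $B^0$, $B_s^0$, $D$, $D_s$,
$\pi$ and $K$ once. Any factor attached to a single meson therefore cancels from
$R_E$, $R_T$ and $R_U$ to all orders. This applies to decay constants, lifetimes,
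the production ratio $f_s/f_d$ and the charm branching ratios. The root in
Eq.~(\ref{eq:main}) needs only the relative sizes of the $B^0$ and $B_s^0$ peaks
in the $D_s\pi$ and $DK$ mass spectra.

\medskip\noindent{\it The remainder.}
Define
\begin{equation}
\rho_T^2=\frac{T_{dd}T_{ss}}{T_{ds}T_{sd}},\qquad
\rho_E^2=\frac{E_{dd}E_{ss}}{E_{ds}E_{sd}},\qquad
e^{2\chi}=\frac{T_{dd}E_{ss}}{T_{ss}E_{dd}} .
\end{equation}
The two cross terms in $c_1c_2=(T_{dd}+E_{dd})(T_{ss}+E_{ss})$ are
$\rho_T\rho_E\hat T\hat E\,e^{\pm\chi}$. This gives the exact identity
\begin{equation}
\hat X^2=(\rho_T\hat T+\rho_E\hat E)^2
+4\rho_T\rho_E\hat T\hat E\sinh^2\frac{\chi}{2}.
\label{eq:exact}
\end{equation}
Here $\chi=O(\epsilon)$. If $T(x,y)$ is the tree amplitude as a function of the
masses of its two labeled lines, then
\begin{equation}
2\ln\rho_T=\int_{m_d}^{m_s}\!dx\int_{m_d}^{m_s}\!dy\;
\frac{\partial^2\ln T(x,y)}{\partial x\,\partial y}=O(\epsilon^2),
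\label{eq:mixed}
\end{equation}
and the same holds for $\rho_E$. The root of Eq.~(\ref{eq:exact}) then yields
\begin{equation}
\eta=(1-\xi)(\rho_T-1)+\xi\,(\rho_E-1)+\tfrac12\,\xi(1-\xi)\chi^2+O(\epsilon^4).
\label{eq:eta}
\end{equation}
For $\eta'$ one uses the primed amplitudes and replaces $\xi$ by $\kappa\xi$.

Every term of Eq.~(\ref{eq:eta}) has a suppression beyond $\epsilon^2$. The last
two contain $\xi$. The first measures only the correlation between the spectator
and the emitted meson. A factorized amplitude has the form
$T_{qa}=N_qG_aF_0^{a}(M_q^2)$, where $F_0^a$ is the form factor for spectator $a$
and $M_q$ is the mass of the emitted meson. This form holds for $T$ at leading
power \cite{BBNS}, and for $T'$ at large $N_c$. The factors $N_q$ and $G_a$
cancel, leaving
\begin{equation}
(\rho_T-1)_{\rm fact}\simeq\tfrac12\,(M_s^2-M_d^2)\,
\frac{d}{dM^2}\ln\frac{F_0^s(M^2)}{F_0^d(M^2)} .
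\label{eq:fact}
\end{equation}

\medskip\noindent{\it The isospin relation.}
The same construction applies to rows 1, 9, 10 and 11. These obey a triangle and
a quadrangle relation for any value of $m_s$ \cite{GHLR},
\begin{equation}
c_1+c_{10}=c_9,\qquad u_1+u_{10}-u_9=-u_{11}.
\end{equation}
With $w=c_9/c_1$ we have $c_{10}/c_1=w-1$. The favored rates fix $w$ up to complex
conjugation:
\begin{equation}
|w|^2=\frac{\Gamma(B^+\to\bar D^0\pi^+)}{\Gamma(B^0\to D^-\pi^+)},\qquad
|w-1|^2=\frac{2\,\Gamma(B^0\to\bar D^0\pi^0)}{\Gamma(B^0\to D^-\pi^+)} .
\label{eq:w}
\end{equation}
We multiply the quadrangle by $|V_{ub}V_{cd}/(V_{cb}V_{ud})|/c_1$ and take the
modulus. This gives the second result,
\begin{equation}
\big|\,z_1+(w-1)\,z_{10}-w\,z_9\,\big|^2
=\frac{2\,\Gamma(B^+\to D^+\pi^0)}{\Gamma(B^0\to D^-\pi^+)} .
\label{eq:iso}
\end{equation}
It places $z_1$ on a circle with measurable center and radius, and its only
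correction is isospin breaking. The estimate of Ref.~\cite{Dunietz} amounts to
putting the center at the origin, that is, to setting $E'_{dd}+A'_{dd}=0$.

Rows 5, 12, 13 and 14 give in the same way
\begin{equation}
|z_{12}-w_Kz_{13}|^2=\frac{\Gamma(B^+\to D^+K^0)}{\Gamma(B^+\to\bar D^0K^+)},
\label{eq:DK}
\end{equation}
where $w_K=c_{13}/c_{12}$ is fixed by the triangle $c_5+c_{13}=c_{12}$. This
restates the known isospin analysis of $B\to DK$ \cite{DKiso}.

\medskip\noindent{\it Completeness.}
We now show that Eqs.~(\ref{eq:main}), (\ref{eq:iso}) and (\ref{eq:DK}) are the
only relations of this accuracy for the decays in Table~\ref{tab:amp}, even if
the CKM matrix is regarded as known.

A relation among observables has the form $F(c,u)=0$, where $F$ is real, smooth
and invariant under $(c_k,u_k)\to e^{i\theta_k}(c_k,u_k)$ for each $k$ separately.
We call it protected if it holds through first order in $SU(3)$ breaking for
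arbitrary values of the hadronic amplitudes. Relations count as independent if
their differentials at the symmetric point are linearly independent. We take
this point to be generic: no amplitude vanishes, and $E/T$, $c_{10}/c_9$ and
$c_{13}/c_{12}$ are not real.

At first order there is one mass insertion on a strange line \cite{GHLR}. For
each topology $Y$, the amplitudes $Y_{dd}$, $Y_{ds}$ and $Y_{sd}$ are then
unconstrained, and $Y_{ss}=Y_{ds}+Y_{sd}-Y_{dd}$. By Table~\ref{tab:amp}, the
following six independent linear forms vanish:
\begin{align}
H&=c_1+c_2-c_3-c_4-c_5-c_6,&H'&=u_1+u_2-u_3-u_4-u_7-u_8,\nonumber\\
I&=c_1+c_{10}-c_9,&I'&=u_1+u_{10}-u_9+u_{11},\nonumber\\
J&=c_5+c_{13}-c_{12},&J'&=u_{13}+u_{14}-u_{12}.
\end{align}
There are no others. Of the 25 amplitudes, the 14 that consist of a single
topology are free. So are $c_1$, $c_9$, $u_1$, $u_9$ and $u_{10}$, which can be
adjusted with $E_{dd}$, $C_{dd}$, $T'_{dd}$, $A'_{dd}$ and $C'_{dd}$. This gives
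$19=25-6$ free amplitudes.

The differential of a protected $F$ vanishes on this 19-dimensional space. Hence
\begin{equation}
dF={\rm Re}\left[\mu_H\,dH+\mu_H'\,dH'+\mu_I\,dI+\mu_I'\,dI'
+\mu_J\,dJ+\mu_J'\,dJ'\right]
\end{equation}
with six complex coefficients. Invariance under the rephasings $\theta_{8,6,3}$,
$\theta_{11,9,10}$ and $\theta_{14,12,13}$ requires, line by line,
\begin{align}
&{\rm Im}(\mu_H'u_8)=0,&&{\rm Im}(\mu_HT)=0,\qquad
{\rm Im}(\mu_HE+\mu_H'E')=0,\nonumber\\
&{\rm Im}(\mu_I'u_{11})=0,&&{\rm Im}(\mu_Ic_k+\mu_I'u_k)=0\quad(k=9,10),\nonumber\\
&{\rm Im}(\mu_J'u_{14})=0,&&{\rm Im}(\mu_Jc_k+\mu_J'u_k)=0\quad(k=12,13).
\end{align}
In each line the first condition leaves one real parameter in $\mu'$. The other
two then fix $\mu$ uniquely, because the two amplitudes multiplying $\mu$ have a
nonreal ratio. Thus $dF$ depends linearly on just three real numbers,
\begin{equation}
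\frac{\partial F}{\partial\ln|u_8|}=-\mu_H'u_8,\qquad
\frac{\partial F}{\partial\ln|u_{11}|}=\mu_I'u_{11},\qquad
\frac{\partial F}{\partial\ln|u_{14}|}=\mu_J'u_{14},
\end{equation}
and there are at most three independent protected relations.
Equations~(\ref{eq:main}), (\ref{eq:iso}) and (\ref{eq:DK}) each contain a
different one of these moduli, so they form a complete set.

If $F$ contains neither $|u_8|$ nor $|u_{11}|$, then $\mu_H'=\mu_I'=0$ and $dF$
does not involve $u_1$. Consequently, any protected relation that can be solved
for $r_{D\pi}$ must use the rate of $B_s^0\to D^+K^-$ or of $B^+\to D^+\pi^0$.
Symmetry alone also cannot remove the $O(\epsilon^2)$ term of
Eq.~(\ref{eq:main}), since a mass insertion on each strange line of $T'_{ss}$
changes $u_2$ and nothing else.

\section{NUMERICAL RESULTS AND DISCUSSIONS}\label{sec:num}

\begin{table}[t]
\centering
\caption{Experimental inputs. The first entry is the weighted mean of two
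measurements, and $\bar A=(A_f^{\Delta\Gamma}+A_{\bar f}^{\Delta\Gamma})/2$ refers
to $B_s^0\to D_s^\mp K^\pm$.}
\label{tab:in}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline\hline
Quantity&Value&Ref.\\
\hline
$Br(B^0\to D^-K^+)/Br(B^0\to D^-\pi^+)$&$0.0821\pm0.0020$&\cite{DKratio}\\
$Br(B_s^0\to D_s^\mp K^\pm)/Br(B_s^0\to D_s^-\pi^+)$&$0.0752\pm0.0024$&\cite{LHCbBR}\\
$Br(B^0\to D_s^-K^+)/Br(B^0\to D^-\pi^+)$&$0.0129\pm0.0009$&\cite{LHCbBR}\\
$Br(B^0\to D_s^+\pi^-)/Br(B^0\to D^-\pi^+)$&$0.0077\pm0.0009$&\cite{LHCbDspi}\\
$r_{D_sK}$&$0.318\pm0.034$&\cite{LHCbDsK}\\
$\bar A$&$-0.18\pm0.13$&\cite{LHCbDsK}\\
$y_s=\Delta\Gamma_s/(2\Gamma_s)$&$0.064\pm0.004$&\cite{Davies}\\
$Br(B^0\to D^-\pi^+)$&$(2.51\pm0.08)\times10^{-3}$&\cite{PDG}\\
$Br(B_s^0\to D_s^-\pi^+)$&$(2.98\pm0.14)\times10^{-3}$&\cite{PDG}\\
$Br(B^+\to\bar D^0\pi^+)$&$(4.61\pm0.10)\times10^{-3}$&\cite{PDG}\\
$Br(B^0\to\bar D^0\pi^0)$&$(2.67\pm0.09)\times10^{-4}$&\cite{PDG}\\
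\hline\hline
\end{tabular}
\end{table}

The inputs are listed in Table~\ref{tab:in}. We also use
$\tau_{B^+}/\tau_{B^0}=1.076$, $\tau_{B_s}/\tau_{B^0}=1.00$ and
$|V_{us}/V_{ud}|=0.231$, and we treat all errors as uncorrelated. The phase space
factors cancel in $R_E$, $R_T$ and $R_U$ to about $10^{-3}$.

We first estimate the theoretical errors. Their order in $\epsilon$ was derived
above, but the sizes that follow are power-counting estimates and not bounds. We
let the replacement $d\to s$ on one line change an amplitude by $\epsilon_0=0.3$,
the largest value admitted in the fit of Ref.~\cite{Davies}. We take a fraction
$\nu=0.2$ of each tree amplitude to be nonfactorizable, which would account for
the discrepancy found in Ref.~\cite{Bordone}.

In Eq.~(\ref{eq:fact}), $M_s^2-M_d^2$ is $0.22$ GeV$^2$ for $T$ and $0.38$ GeV$^2$
for $T'$. A slope difference of $\epsilon_0/m_B^2$ gives at most $0.002$, which is
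negligible. With $|\xi|\approx0.1$ and $|\chi|\sim\epsilon_0$, the three terms of
Eq.~(\ref{eq:eta}) are about
\begin{equation}
\tfrac12\nu\epsilon_0^2=0.009,\qquad
\tfrac12|\xi|\epsilon_0^2=0.0045,\qquad
\tfrac12|\xi|\epsilon_0^2=0.0045 .
\end{equation}
In quadrature this gives $|\eta|,|\eta'|\sim0.011$ for $|\kappa|\lesssim1$. For
orientation, the PQCD branching ratios \cite{YZL} give
$|\kappa|\approx r_4/r_2=0.7$.

By Eq.~(\ref{eq:RU}), $\eta'$ shifts $r_{D\pi}$ by up to $2|\eta'|$, and $\eta$
shifts it by a similar amount through $\xi$. The total is about $3\%$, or $8\%$ if
all six terms add coherently. Table~\ref{tab:err} applies the same counting to
the earlier methods. There each change of flavor on a tree line costs
$\nu\epsilon_0=6\%$, and a neglected exchange amplitude costs $10\%$.

\begin{table}[t]
\centering
\caption{Theoretical error of $r_{D\pi}$. In the first two rows the factorizable
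breaking is taken as exactly known. The last entry is the customary size of
isospin breaking.}
\label{tab:err}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline\hline
Method&Leading correction&Estimate\\
\hline
Eq.~(\ref{eq:standard})&$E'/T'$ and $O(\epsilon)$&$12\%$ ($20\%$ in \cite{LHCbDspi})\\
$z_1$ from $z_2$ by $U$ spin \cite{Fleischer}&$O(\epsilon)$&$\gtrsim12\%$\\
$B^+\to D^+\pi^0$ alone \cite{Dunietz}&$(E'+A')/T'$&$\gtrsim10\%$\\
Eq.~(\ref{eq:main})&$O(\nu\epsilon^2,\ \xi\epsilon^2)$&$3\%$\\
Eq.~(\ref{eq:iso})&isospin breaking&$1$--$2\%$\\
\hline\hline
\end{tabular}
\end{table}

For small $\delta_1$, Eq.~(\ref{eq:z1}) fixes the product
$r_{D\pi}\sin(2\beta+\gamma)$. At $2\beta+\gamma\approx110^\circ$, a $20\%$ error
on $r_{D\pi}$ leaves the sine anywhere between $0.78$ and $1$, however precise the
data. An error of $3\%$ corresponds to about $5^\circ$ in $\gamma$, and an error of
$1$--$2\%$ to about $2^\circ$--$3^\circ$.

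The $b\to c$ triangle can be evaluated now. The measured time-integrated ratio
for $B_s^0\to D_s^\mp K^\pm$ includes the $b\to u$ decay and the effect of
$\Delta\Gamma_s$ \cite{Fleischer,FM}. Removing both gives
\begin{equation}
\frac{Br(B_s^0\to D_s^-K^+)}{Br(B_s^0\to D_s^-\pi^+)}\bigg|_{t=0}
=\frac{0.0752\pm0.0024}{(1+r_{D_sK}^2)(1+y_s\bar A)}=0.0691\pm0.0027 .
\end{equation}
Then $R_T=0.0821/0.0691=1.188\pm0.054$. By Eqs.~(\ref{eq:triangles}) and
(\ref{eq:RT}), $|1+\hat E/\hat T|=|1-\eta|\,R_T^{-1/4}$, so
\begin{equation}
|1+\hat E/\hat T|=0.958\pm0.011_{\rm exp}\pm0.011_{\rm th}.
\label{eq:ET}
\end{equation}
This indicates destructive interference, at $2.7$ times the combined error.

Earlier determinations compared single pairs of decays and had to correct for
first-order breaking \cite{FST,FM}. Reference~\cite{FM} found
$|1+E_{ss}/T_{ss}|=1.00\pm0.08$. The smaller error in Eq.~(\ref{eq:ET}) comes
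partly from newer data, and partly from the cancellation of the normalizations
and of first-order breaking. Our value refers to the $U$-spin average, from which
the individual $dd$ and $ss$ values may differ by about $|\chi\xi|\sim0.03$.

The rate of $B_s^0\to D^-\pi^+$ has not been measured, so for now we estimate
$|\xi|$ by setting $|c_4|=|c_3|$. The data give $|c_3/c_1|=0.115$ and
$|c_2/c_1|=1.26$. Hence $|\xi|=0.115/\sqrt{1.26}=0.10\pm0.02$, where the error
allows for first-order breaking in $c_4/c_3$. Equation~(\ref{eq:xi}) then gives
\begin{equation}
{\rm Re}\,\xi=-0.040\pm0.017,\qquad|{\rm Im}\,\xi|=0.095\pm0.025,\qquad
|\arg(\hat E/\hat T)|=(118\pm12)^\circ .
\end{equation}
For comparison, the global fit of Ref.~\cite{Davies} allows
$75^\circ$--$165^\circ$ for the phase of $E_{dd}/T_{dd}$. For the isospin
triangle, Eq.~(\ref{eq:w}) gives $|w|^2=1.707$ and $|w-1|^2=0.213$, so that
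\begin{equation}
{\rm Re}\,w=1.25\pm0.03,\qquad|{\rm Im}\,w|=0.39\pm0.02 .
\end{equation}
Neither triangle is flat, as the derivation requires. The signs of
${\rm Im}\,\xi$ and ${\rm Im}\,w$ remain as twofold ambiguities. The two solutions
of Eq.~(\ref{eq:main}) differ by a relative amount of about
$4|{\rm Im}\,\kappa\;{\rm Im}\,\xi|$.

With all existing measurements inserted, Eq.~(\ref{eq:RU}) becomes
\begin{equation}
r_{D\pi}\,|1-\kappa\xi|^2=(1.05\pm0.12)
\sqrt{\frac{Br(B_s^0\to D^+K^-)}{Br(B_s^0\to D_s^-\pi^+)}} ,
\end{equation}
where the error is experimental and dominated by $r_{D_sK}$. For $r_{D\pi}=0.0163$
and $\kappa=1$ this corresponds to $Br(B_s^0\to D^+K^-)\approx9\times10^{-7}$. At
the LHC, the $B_s^0$ peak in the $D^\pm K^\mp$ spectrum would then be about
$10^{-3}$ of the $B^0$ peak.

We cannot yet quote a new value of $r_{D\pi}$ or $\gamma$. To our knowledge,
Eq.~(\ref{eq:main}) still lacks the rates of $B_s^0\to D^+K^-$ and
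$B_s^0\to D^-\pi^+$ and the ratios $z_3$ and $z_4$. Equation~(\ref{eq:iso}) lacks
the rate of $B^+\to D^+\pi^0$ and the ratio $z_{10}$.

The small rates of channels 3 and 10 are not in themselves an obstacle. Without
background, the statistical error of $z_k$ scales as $1/|c_k|$. Relative to $z_1$,
the ratios $z_3$ and $z_{10}$ enter with weights of about $|c_k/c_1|$, so the two
factors compensate. Backgrounds and efficiencies will be less favorable than in
$B^0\to D^\mp\pi^\pm$, and we have not studied them. Until $z_3$ is measured one
may use $\kappa\approx z_4/z_2$, which involves only the two $B_s^0$ modes. This
restores a first-order error, but multiplied by $2|\xi|\approx0.2$.

\section{SUMMARY}\label{sec:sum}

The hadronic ratio needed to extract $\gamma$ from $B^0\to D^\mp\pi^\pm$ can be
obtained from observables, with no dynamical calculation and no neglected
topology. Equation~(\ref{eq:main}) does this up to second order in $U$-spin
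breaking, and Eq.~(\ref{eq:iso}) up to isospin breaking. We estimate their
theoretical errors at $3\%$ and $1$--$2\%$, compared with the $20\%$ now assigned.
Among $B\to DP$ decays with $P=\pi,K$ there is no other flavor-symmetry route to
$r_{D\pi}$ of this accuracy, so a measurement of $B_s^0\to D^+K^-$ or
$B^+\to D^+\pi^0$ is indispensable. The rare mode $B_s^0\to D^\mp\pi^\pm$, with its
$U$-spin partner, supplies the exchange correction. Existing data already fix the
$b\to c$ part of this correction, Eq.~(\ref{eq:ET}).

\begin{thebibliography}{99}

\bibitem{gammanow} A.~Gilman, arXiv:2601.16787; see also R.~Aaij {\it et al.}
(LHCb), arXiv:2611.26449.

\bibitem{GLW} M.~Gronau and D.~London, Phys. Lett. B {\bf 253}, 483 (1991);
M.~Gronau and D.~Wyler, Phys. Lett. B {\bf 265}, 172 (1991); D.~Atwood,
I.~Dunietz and A.~Soni, Phys. Rev. Lett. {\bf 78}, 3257 (1997).

\bibitem{GGSZ} A.~Giri, Y.~Grossman, A.~Soffer and J.~Zupan, Phys. Rev. D
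{\bf 68}, 054018 (2003).

\bibitem{ADK} R.~Aleksan, I.~Dunietz and B.~Kayser, Z. Phys. C {\bf 54}, 653
(1992).

\bibitem{Dunietz} I.~Dunietz, Phys. Lett. B {\bf 427}, 179 (1998),
hep-ph/9712401.

\bibitem{Fleischer} R.~Fleischer, Nucl. Phys. B {\bf 671}, 459 (2003);
K.~De~Bruyn, R.~Fleischer, R.~Knegjens, M.~Merk, M.~Schiller and N.~Tuning,
Nucl. Phys. B {\bf 868}, 351 (2013).

\bibitem{YZL} X.~Yu, Z.-T.~Zou and C.-D.~L\"u, {\it Time-dependent
$CP$-violations of $B(B_s)$ decays in the perturbative QCD approach}, arXiv
preprint (July 2013).

\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl.
Phys. B {\bf 591}, 313 (2000); C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys.
Rev. Lett. {\bf 87}, 201806 (2001).

\bibitem{Bordone} M.~Bordone, N.~Gubernari, T.~Huber, M.~Jung and D.~van~Dyk,
Eur. Phys. J. C {\bf 80}, 951 (2020).

\bibitem{LHCbDsK} R.~Aaij {\it et al.} (LHCb), JHEP {\bf 03}, 139 (2025),
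arXiv:2412.14074.

\bibitem{LHCbDpi} R.~Aaij {\it et al.} (LHCb), arXiv:1805.03448.

\bibitem{LHCbDspi} R.~Aaij {\it et al.} (LHCb), Eur. Phys. J. C {\bf 81}, 314
(2021), arXiv:2010.11986.

\bibitem{GHLR} M.~Gronau, O.~F.~Hern\'andez, D.~London and J.~L.~Rosner, Phys.
Rev. D {\bf 52}, 6356 (1995), hep-ph/9504326.

\bibitem{GGPS} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht,
arXiv:2602.22320; for amplitudes, M.~Gavrilova, Y.~Grossman and S.~Schacht, JHEP
{\bf 08}, 278 (2022).

\bibitem{GronauD} M.~Gronau, arXiv:1311.1434.

\bibitem{BS} A.~J.~Buras and L.~Silvestrini, Nucl. Phys. B {\bf 569}, 3 (2000).

\bibitem{DKiso} M.~Gronau and J.~L.~Rosner, Phys. Lett. B {\bf 439}, 171 (1998);
J.-H.~Jang and P.~Ko, Phys. Rev. D {\bf 58}, 111302 (1998); M.~Gronau,
Y.~Grossman, N.~Shuhmaher, A.~Soffer and J.~Zupan, Phys. Rev. D {\bf 69}, 113003
(2004).

\bibitem{DKratio} R.~Aaij {\it et al.} (LHCb), JHEP {\bf 04}, 001 (2013);
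E.~Waheed {\it et al.} (Belle), Phys. Rev. D {\bf 105}, 012003 (2022).

\bibitem{LHCbBR} R.~Aaij {\it et al.} (LHCb), arXiv:1412.7654.

\bibitem{Davies} J.~Davies, S.~Schacht, N.~Skidmore and A.~Soni,
arXiv:2403.04878.

\bibitem{PDG} R.~L.~Workman {\it et al.} (Particle Data Group), PTEP {\bf 2022},
083C01 (2022), with values as quoted in Ref.~\cite{Davies}.

\bibitem{FM} R.~Fleischer and E.~Malami, Phys. Rev. D {\bf 106}, 056004 (2022);
arXiv:2110.04240.

\bibitem{FST} R.~Fleischer, N.~Serra and N.~Tuning, Phys. Rev. D {\bf 83}, 014017
(2011).

\end{thebibliography}

\end{document}
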